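\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{accents}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\circo}{\accentset{\circ}}

\title[Planarity up to the optimal pinching constant]{The planarity estimate up to the optimal pinching constant in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a planarity estimate for the mean curvature flow of closed $n$-dimensional submanifolds which initially satisfy $|A|^2+\gamma\Phi<\frac{2}{n}|H|^2$, in every codimension and all sufficiently large dimensions. Here $\gamma<1$ is universal, and $\Phi\leq|\circo{A}|^2$ measures how far $\circo{A}$ is from taking values in a line. The constant $\frac2n$ is optimal, because of the self-shrinking products of two spheres. The theorem covers the scalar condition $|A|^2<c|H|^2$ for some $c>\frac{3}{2n}$. In that range the reaction ODE of the flow can drive the second fundamental form arbitrarily far from codimension one, so no invariant set for the ODE can give the result. We overcome this by using the twisting of the principal normal, which the normal curvature forces, as a favourable term.
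\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.}
This article was written by Claude, an AI system, with \cite{Lynch} as its starting point. It has not been checked by a human reader.

\section{Introduction}

Singularities of the mean curvature flow in higher codimension are best understood when they can be modelled on hypersurfaces. It is therefore a basic problem to find out which curvature conditions force this to happen.

Andrews and Baker \cite{AB} proved that the inequality $|A|^2<c|H|^2$ persists along the flow when $c\leq\frac{4}{3n}$. Where $H\neq0$ we may write $A=h\nu+A^-$, with $\nu=H/|H|$ and $A^-$ orthogonal to $\nu$. The planarity estimate says that $|A^-|/|H|$ is small wherever the curvature is large. It was discovered by Naff \cite{Naff}, and after the work of Lynch \cite{Lynch} it is known for all $c\leq\frac{4}{3n}$ and $n\geq5$. For larger $c$ the reaction terms lose their sign, and $\frac{4}{3n}$ has been regarded as the natural limit for scalar pinching.

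The obvious geometric obstruction to planarity lies much further away. For $1\leq k\leq n-1$ the product
\begin{equation}\label{product}
\mathbb S^k(\sqrt k)\times\mathbb S^{n-k}(\sqrt{n-k})\subset\mathbb R^{n+2}
\end{equation}
shrinks homothetically, and it satisfies $|A|^2=\frac2n|H|^2$ and $|A^-|^2=\frac1n|H|^2$. One would like to know whether a planarity estimate holds all the way up to these examples.

The purpose of this article is to prove such an estimate in high dimensions. The hypothesis involves one additional quantity. Let $\circo{A}$ be the traceless part of $A$, and set
\[
a=\max_{|\xi|=1}|\langle\circo{A},\xi\rangle|,\qquad b=\big(|\circo{A}|^2-a^2\big)^{1/2},\qquad \Phi=2ab,
\]
where $\xi$ ranges over unit normal vectors. Then $0\leq\Phi\leq|\circo{A}|^2$, and $\Phi$ vanishes exactly when $\circo{A}$ takes values in a line. In particular, $\Phi=0$ for hypersurfaces of Euclidean space and for hypersurfaces of round spheres.

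\begin{theorem}[Planarity Estimate]\label{main}
There are universal constants $n_0\in\mathbb N$ and $\gamma\in(0,1)$ with the following property. Let $n\geq n_0$ and $m\geq1$, and let $M_t$, $t\in[0,T)$, be a mean curvature flow of closed $n$-dimensional immersions in $\mathbb R^{n+m}$ such that
\begin{equation}\label{hyp}
|A|^2+\gamma\Phi<\frac2n|H|^2\qquad\text{on }M_0.
\end{equation}
Set $Q=\frac2n|H|^2-|A|^2$. Then there are constants $\varepsilon_1,\sigma>0$, depending only on $M_0$, such that for all $t\in[0,T)$ we have $Q\geq\varepsilon_1(1+|H|^2)$ and
\[
\max_{M_t}\frac{|A^-|^2}{Q^{1-\sigma}}\leq\max_{M_0}\frac{|A^-|^2}{Q^{1-\sigma}}.
\]
In particular $|A^-|^2\leq C|H|^{2-2\sigma}$, where $C=C(M_0)$.
\end{theorem}

The products \eqref{product} have $\Phi=0$. They show that the last conclusion fails if equality is allowed in \eqref{hyp}, whatever the value of $\gamma$. So the constant $\frac2n$ is optimal. Using $\Phi\leq|\circo{A}|^2$ we also obtain a result under scalar pinching alone.

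\begin{corollary}\label{scalar}
Let $\delta_0=\frac{1}{1+\gamma}-\frac12>0$. If $n\geq n_0$ and $|A|^2<(\frac32+\delta_0)\frac1n|H|^2$ on $M_0$, then the conclusions of Theorem~\ref{main} hold.
\end{corollary}

The significance of $\gamma<1$, or equivalently of $\delta_0>0$, is as follows. The second fundamental form satisfies an equation $(\nabla_t-\Delta)A=\mathcal N(A)$ with $\mathcal N$ cubic. The planarity estimates of \cite{Naff,Lynch,Chow} all come from sets of tensors which are invariant under the ODE $\frac{d}{dt}A=\mathcal N(A)$. This method cannot go past $\frac{3}{2n}$.

\begin{proposition}\label{ode}
Let $n,m\geq2$ and $c>\frac{3}{2n}$. The ODE $\frac{d}{dt}A=\mathcal N(A)$ has a solution which initially satisfies $|A|^2<c|H|^2$, and along which $|H|$ increases and $|A^-|/|H|\to\infty$.
\end{proposition}

Thus the flow becomes planar in a range where its reaction ODE does the opposite.

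Our results have two limitations. The constants $n_0$ and $1-\gamma$ are effective, but the first is very large and the second very small. Also, we do not know whether one may take $\gamma=0$, which would give the optimal result under scalar pinching.

\subsection{The proof}
Condition \eqref{hyp} says that $|\circo{A}|^2+\gamma\Phi<\frac1n|H|^2$. Our first observation is that for $\gamma=1$ this cone is invariant under the ODE. This is not enough, because the cone has flat faces, and along them we cannot control the gradient terms. Lowering $\gamma$ restores strict convexity and, in high dimensions, makes the gradient terms favourable. The price is a bad reaction term $(1-\gamma)\Phi^2$.

The second observation is that this term only matters at points where $|R^\perp(\cdot,\cdot)\nu|$ is comparable to $\Phi$. At such points the principal normal must twist, since the Ricci identity gives
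\begin{equation}\label{twist}
|\nabla^2H|^2\geq\tfrac14|H|^2|R^\perp(\cdot,\cdot)\nu|^2 .
\end{equation}
The left-hand side is the Bochner term in the evolution of $|\nabla H|^2$. We therefore add a multiple of $|\nabla H|^2/|H|^2$ to the pinching quantity, and use \eqref{twist} to absorb the bad reaction term.

No bound for $\nabla H$ is assumed at time zero, so the new term has to be switched on gradually, at the time scale $n/|H|^2$ of each point. During this initial period we let the weight of $\Phi$ decrease instead. The outcome is a preserved inequality involving $A$, $\nabla H$ and $t$ (Proposition~\ref{pinching}). Once it is known, planarity follows by Naff's argument, for which Lynch's sharp Kato inequality is strong enough even with $c=\frac2n$.

\subsection{Structure}
Section~\ref{sec prelim} sets up notation, recalls the inequalities we use, and proves Proposition~\ref{ode}. The reaction terms are estimated in Section~\ref{sec pinch} and the gradient terms in Section~\ref{sec grad}. Theorem~\ref{main} is proved in Section~\ref{sec plan}, and its consequences are derived in Section~\ref{sec app}.

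\subsection{Applications}
The singularities of the flows in Theorem~\ref{main} are convex as well as planar. Write $\lambda_1$ for the smallest eigenvalue of $h$.

\begin{theorem}\label{convex}
In the setting of Theorem~\ref{main}, for each $\varepsilon>0$ there is a constant $C=C(\varepsilon,M_0)$ such that $\lambda_1\geq-\varepsilon|H|-C$. Every connected smooth blow-up limit lies in an affine $(n+1)$-plane and has nonnegative principal curvatures.
\end{theorem}

If $k>\frac n2$ and $r$ is small, then $\mathbb S^k(r)\times\mathbb S^{n-k}(1)$ satisfies \eqref{hyp} and forms singularities modelled on $\mathbb S^k\times\mathbb R^{n-k}$. So our class admits all of these cylinders, whereas the Andrews--Baker class admits only those with $k>\frac{3n}{4}$.

Theorem~\ref{main} also contains a sharp statement about the flow in a sphere.

\begin{corollary}\label{sphere}
Let $n\geq n_0$, and let $M_t$ be a closed $n$-dimensional mean curvature flow in the unit sphere $\mathbb S^{n+m}$, with $A$ and $H$ computed in the sphere. If $|A|^2+\gamma\Phi<n+\frac2n|H|^2$ on $M_0$, then there are $C,\sigma>0$ such that
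\[
|\circo{A}|^2-\frac{|\langle\circo{A},H\rangle|^2}{n^2+|H|^2}\leq Ce^{-2n\sigma t}\big(n^2+|H|^2\big)^{1-\sigma}.
\]
\end{corollary}

The left-hand side is at least $|A^-|^2$ where $H\neq 0$, and it equals $|A|^2$ where $H=0$. The minimal Clifford hypersurfaces show that the constant $n$ in the hypothesis cannot be increased.

\subsection{Previous work}
The closest results are those of Naff and Lynch mentioned above, and those of Chow \cite{Chow}. For $n\geq10$, Chow found two preserved tensorial cones which leave the Andrews--Baker range, and proved convergence and canonical neighbourhood theorems for them. Both cones satisfy $|A|^2\leq(\frac32+O(n^{-1}))\frac1n|H|^2$, so for large $n$ their nonzero elements fall under Corollary~\ref{scalar}. Another extension of the Andrews--Baker condition appears in \cite{NV}. For the convexity estimate and surgery in the Andrews--Baker range see \cite{LNconvex,LNsurgery}. For local estimates and ancient solutions see \cite{LNZ,Ruatta,Cheng}. Quadratically pinched hypersurfaces of spheres were studied in \cite{LangfordNguyen}.

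For surfaces in $\mathbb R^4$ we have $\Phi=2|K^\perp|$, where $K^\perp$ is the normal curvature. Pinching conditions of the form $|A|^2+2\gamma|K^\perp|\leq c|H|^2$ were introduced in that setting by Baker and Nguyen \cite{BN}, and \eqref{hyp} extends their idea.

There is a parallel story for minimal submanifolds of spheres. Pointwise estimates for the reaction terms give the gap theorems of Simons \cite{Simons}, Li--Li \cite{LiLi} and Lu \cite{Lu}. The idea of going further by bounding second derivatives from below through a commutation formula goes back to Peng and Terng \cite{PT}. Ge, Jia and Li \cite{GJL} recently obtained the sharp first gap in higher codimension. In Euclidean terms it corresponds to the constant $\frac2n$, which suggests that Theorem~\ref{main} may hold with $\gamma=0$. We do not use their result.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
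A constant is \emph{universal} if it is independent of $n$, $m$ and the flow. All tensor norms are Hilbert--Schmidt norms. We write $\Box=\nabla_t-\Delta$, where $\nabla_t$ is the metric time derivative of \cite{AB}. We use the abbreviations
\[
B=\circo{A},\qquad \eta=H/\sqrt n,\qquad s=|B|^2,\qquad z=|\eta|^2,
\]
so that $|A|^2=s+z$, $|\nabla A|^2=|\nabla B|^2+|\nabla\eta|^2$ and $Q=z-s$. Where $z>0$ we also put
\[
x=|\circo{h}|^2,\qquad y=|A^-|^2,\qquad \omega^2=\sum_{k,l}|R^\perp(e_k,e_l)\nu|^2 .
\]
Thus $s=x+y$. In any orthonormal normal frame $\xi_\alpha$ the Ricci equations give $\omega^2=\sum_\beta|[\circo{h},B_\beta]|^2$, where $B_\beta=\langle B,\xi_\beta\rangle$.

We call the frame \emph{adapted} at a point if the matrices $B_\alpha$ are mutually orthogonal and their norms $b_\alpha=|B_\alpha|$ are nonincreasing. In such a frame $a=b_1$ and $b^2=\sum_{\alpha\geq2}b_\alpha^2$, and we set
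\[
\delta=\sum_{\alpha\geq3}b_\alpha^2,\qquad c_\alpha=\langle\nu,\xi_\alpha\rangle .
\]
Then $\circo{h}=\sum c_\alpha B_\alpha$ and $x=\sum c_\alpha^2b_\alpha^2$.

\subsection{Evolution equations}
By \cite{AB},
\[
(\Box A)_\alpha=\mathcal N(A)_\alpha:=\sum_\beta\Big(\langle A_\alpha,A_\beta\rangle A_\beta+[A_\beta,[A_\beta,A_\alpha]]\Big).
\]
The trace and traceless parts of this equation are $\Box\eta=\sum_{l,p}\langle A_{lp},\eta\rangle A_{lp}$ and $\Box B=N$, where
\[
N_\alpha=\sum_\beta\Big(\big(\langle B_\alpha,B_\beta\rangle+\eta_\alpha\eta_\beta\big)B_\beta+[B_\beta,[B_\beta,B_\alpha]]\Big).
\]
In an adapted frame, for each $\alpha$,
\begin{equation}\label{BN}
\langle B_\alpha,N_\alpha\rangle=b_\alpha^4+zc_\alpha^2b_\alpha^2+\sum_\beta|[B_\alpha,B_\beta]|^2 .
\end{equation}
With $\tau=\sum_\alpha b_\alpha^4+\sum_{\alpha,\beta}|[B_\alpha,B_\beta]|^2$ we therefore have
\begin{equation}\label{evol sz}
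\tfrac12\Box z=z(z+x)-|\nabla\eta|^2,\qquad \tfrac12\Box s=\tau+zx-|\nabla B|^2 .
\end{equation}

\subsection{Commutator estimates}
Symmetric matrices satisfy $|[X,Y]|^2\leq2|X|^2|Y|^2$; see \cite[Lemma~2.1]{Lynch}. We also need the following inequality of Lu \cite{Lu}. If $X,Y_1,\dots,Y_k$ are mutually orthogonal symmetric matrices, then
\begin{equation}\label{Lu}
\sum_i|[X,Y_i]|^2\leq|X|^2\Big(\sum_i|Y_i|^2+\max_i|Y_i|^2\Big).
\end{equation}

\begin{lemma}\label{commutator}
In an adapted frame, let
\[
\rho=\sum_{\alpha\geq2}|[B_1,B_\alpha]|^2,\qquad \tau'=\sum_{\alpha\geq2}b_\alpha^4+\sum_{\alpha,\beta\geq2}|[B_\alpha,B_\beta]|^2 .
\]
Then $\rho=2a^2b^2-a^2\delta-D$ for some $D\geq0$, and
\[
\tau'\leq b^4+2b_2^2\delta,\qquad \tau\leq s^2+\tfrac12\Phi^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{Lu} we have $\rho\leq a^2(b^2+b_2^2)=2a^2b^2-a^2\delta$. Now apply \eqref{Lu} within the family $B_2,\dots,B_m$. The contribution of $\alpha=2$ to $\tau'$ is at most $b_2^2(b^2+\delta)$, and that of each $\alpha\geq3$ is at most $b_\alpha^2(b^2+b_2^2)$. Summing gives the bound for $\tau'$. Finally,
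\[
\tau=a^4+2\rho+\tau'\leq s^2+2a^2b^2-2\delta(a^2-b_2^2)\leq s^2+\tfrac12\Phi^2.\qedhere
\]
\end{proof}

\subsection{Kato inequalities}
A totally symmetric $3$-tensor $S$ with trace $\ell$ splits orthogonally into a traceless part $S_0$ and a trace part:
\begin{equation}\label{split}
S_{kij}=(S_0)_{kij}+\tfrac{1}{n+2}(\ell_kg_{ij}+\ell_ig_{jk}+\ell_jg_{ki}),\qquad |S|^2=|S_0|^2+\tfrac{3}{n+2}|\ell|^2 .
\end{equation}
Applied to the components of $\nabla A$, this gives the inequality of Huisken \cite{Huisken},
\begin{equation}\label{Kato}
|\nabla B|^2\geq\tfrac{2(n-1)}{n+2}|\nabla\eta|^2 .
\end{equation}
Let $W$ be the part of $\nabla A^-$ orthogonal to $\nu$. Lynch's inequality \cite[Corollary~4.3]{Lynch} states that, wherever $|h|^2<|H|^2$,
\begin{equation}\label{Lynch Kato}
|W|^2\geq\tfrac{2}{n+2}\Big(\sqrt{(n-1)z}-\sqrt x\Big)^2|\nabla\nu|^2 .
\end{equation}

\subsection{The reaction ODE}
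\begin{proof}[Proof of Proposition~\ref{ode}]
Let
\[
X=\tfrac1{\sqrt2}(e_1\otimes e_1-e_2\otimes e_2),\qquad Y=\tfrac1{\sqrt2}(e_1\otimes e_2+e_2\otimes e_1).
\]
Since $[Y,[Y,X]]=2X$ and $[X,[X,Y]]=2Y$, the ODE has solutions of the form
\[
\eta=\sqrt z\,\xi_1,\qquad B=\sqrt z\,(pX\xi_1+qY\xi_2).
\]
Here $\frac{d}{dt}z=2z^2(1+p^2)$ and $|A^-|^2/|H|^2=q^2/n$. With respect to the time variable $\int z\,dt$,
\[
p'=2pq^2,\qquad q'=q(p^2+q^2-1).
\]
The quantity $I=(1+p^2-q^2)/p$ is conserved. Start from $p=q=p_0$ with $p_0>\frac12$. Initially $|A|^2/|H|^2=(1+2p_0^2)/n$, which is less than $c$ if $p_0$ is close to $\frac12$. We have $I=1/p_0<2$, so
\[
q^2=1+p^2-Ip\geq(1-I/2)(1+p^2).
\]
Hence $p'\geq(2-I)p^3$, and $p$ and $q$ both tend to infinity.
\end{proof}

\section{Evolution of the pinching quantity}\label{sec pinch}

The function $\Phi$ is not smooth, so we begin by constructing a lower support function. Fix a point of the flow and a frame adapted at that point. If $b=0$ there, set $\phi\equiv0$. If $b>0$, define
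\[
\phi(Z)=2\Big(|Z_1|^2\sum_{\alpha\geq2}|Z_\alpha|^2-\sum_{\alpha\geq2}\langle Z_1,Z_\alpha\rangle^2\Big)^{1/2}
\]
for $m$-tuples $Z$ of traceless symmetric matrices. In both cases $\phi$ is smooth near $B$, and $\phi(B)=\Phi$.

We claim that $\phi(Z)\leq\Phi(Z)$ for all $Z$. Suppose $b>0$, and let $\Gamma$ be the Gram matrix of the $Z_\alpha$, with eigenvalues $g_1\geq g_2\geq\dots\geq0$. Then $\frac14\phi(Z)^2$ is a diagonal entry of $(\tr\Gamma)\Gamma-\Gamma^2$. The eigenvalues of this matrix are $g_\alpha(\tr\Gamma-g_\alpha)$. The largest of them is $g_1(\tr\Gamma-g_1)=\frac14\Phi(Z)^2$, which proves the claim.

Extend the tangent and normal frames by parallel transport, first in time and then along radial geodesics. Evaluating $\phi$ on the components of $B$ gives a smooth local function, again denoted $\phi$, which touches $\Phi$ from below at the chosen point. At that point, for any constant $\chi$,
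\begin{equation}\label{evol pinch}
\tfrac12\Box(s+\chi\phi)=\mathcal R-\mathcal H,
\end{equation}
where
\[
\mathcal R=\langle B,N\rangle+\frac\chi2D\phi(N),\qquad
\mathcal H=|\nabla B|^2+\frac\chi2\sum_kD^2\phi(\nabla_kB,\nabla_kB).
\]

The next proposition estimates $\mathcal R$. For $\chi=1$ it expresses the invariance of the cone $s+\Phi\leq z$ under the ODE. Its last assertion locates the points at which there is no room to lower $\chi$.

\begin{proposition}\label{reaction}
Let $\frac9{10}\leq\chi\leq1$, and suppose that $z>0$ and $s+\chi\Phi\leq z$. Then
\[
\mathcal R\leq(z+x)(s+\chi\Phi)+(1-\chi)\Phi^2-\mathcal S
\]
for some $\mathcal S\geq0$. Moreover, either $\mathcal S\geq10^{-5}\Phi^2$ or $\omega^2\geq\frac14\Phi^2$.
\end{proposition}
\begin{proof}
If $b=0$ then $\mathcal R=s^2+zx=(z+x)s-(z-s)y$, and we may take $\mathcal S=0$. So assume $b>0$. Then
\[
\mathcal R=\Big(1+\chi\frac ba\Big)\langle B_1,N_1\rangle+\Big(1+\chi\frac ab\Big)\sum_{\alpha\geq2}\langle B_\alpha,N_\alpha\rangle .
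\]
Put $\iota=\sum_{\alpha\geq2}c_\alpha^2(1-b_\alpha^2/b^2)\geq0$. By \eqref{BN},
\[
\mathcal R=\Big(1+\chi\frac ba\Big)(a^4+\rho)+\Big(1+\chi\frac ab\Big)(\tau'+\rho)+z\big(x+\chi ab(1-\iota)\big).
\]
Inserting Lemma~\ref{commutator}, we find
\begin{align*}
\mathcal R&\leq s^2+2a^2b^2+3\chi abs+z(x+\chi ab)\\
&\qquad-\delta\Big(2(a^2-b_2^2)+\chi\frac ab(s-2b_2^2)\Big)-\Big(2+\frac{\chi s}{ab}\Big)D-\chi zab\,\iota .
\end{align*}
Since $s-2b_2^2=(a^2-b_2^2)+\delta\geq0$, the second line is at most $-\mathcal S$, where
\[
\mathcal S=\chi\Big(\frac ab\,\delta(s-2b_2^2)+\frac{s}{ab}D+zab\,\iota\Big)\geq0 .
\]
On the other hand, $z\geq s+\chi\Phi$ implies
\begin{align*}
(z+x)(s+\chi\Phi)-z(x+\chi ab)&=z(y+\chi ab)+x(s+\chi\Phi)\\
&\geq(s+2\chi ab)(s+\chi ab)=s^2+3\chi abs+2\chi^2a^2b^2 .
\end{align*}
The stated bound follows, because $2(1-\chi^2)a^2b^2\leq(1-\chi)\Phi^2$.

For the last assertion let $\kappa=10^{-2}$. If $\delta\geq\kappa b^2$, then
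\[
s-2b_2^2\geq(a^2-b^2)_++\kappa b^2\geq\kappa ab,
\]
so $\mathcal S\geq\chi\kappa^2a^2b^2\geq10^{-5}\Phi^2$. Since $z\geq s\geq2ab$, the same lower bound holds if $D\geq\kappa a^2b^2$ or $\iota\geq\kappa$.

It remains to treat the case $\delta<\kappa b^2$, $D<\kappa a^2b^2$, $\iota<\kappa$. Then $\iota\geq(1-\kappa)\sum_{\alpha\geq3}c_\alpha^2$, so $c_1^2+c_2^2\geq\frac{98}{99}$. Also
\[
|[B_1,B_2]|^2\geq\rho-2a^2\delta\geq(2-4\kappa)a^2b^2 .
\]
Write $\circo{h}=c_1B_1+c_2B_2+B'$, where $|B'|^2\leq\delta$. By the triangle inequality,
\begin{align*}
\omega&\geq\big(|[\circo{h},B_1]|^2+|[\circo{h},B_2]|^2\big)^{1/2}\\
&\geq(c_1^2+c_2^2)^{1/2}|[B_1,B_2]|-\big(2\delta(a^2+b_2^2)\big)^{1/2}
\geq\Big(\tfrac75\sqrt{\tfrac{98}{99}}-\tfrac15\Big)ab\geq\tfrac12\Phi.\qedhere
\end{align*}
\end{proof}

\section{Estimates for gradient terms}\label{sec grad}

Throughout this section $n\geq100$. We first estimate the term $\mathcal H$ in \eqref{evol pinch}. The Hessian of $s+\phi$ may be degenerate, but only in directions which contribute little to the trace of $\nabla A$. As a result, a small amount of extra convexity gives a Kato inequality with a definite surplus.

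\begin{proposition}\label{gradient}
If $\frac9{10}\leq\chi\leq1$, then at the chosen point $|\nabla\phi|\leq2\sqrt s\,|\nabla B|$ and
\[
\mathcal H\geq\Big(1-\chi-\frac{17}{n}\Big)|\nabla B|^2+\frac54|\nabla\eta|^2 .
\]
\end{proposition}
\begin{proof}
If $b=0$ this follows from \eqref{Kato}, so assume $b>0$. Write $B_1=aX$ and $B_\alpha=bX_\alpha$ for $\alpha\geq2$. The matrices $X,X_2,\dots,X_m$ are traceless and mutually orthogonal, and $|X|^2=\sum|X_\alpha|^2=1$. For a tuple $Z=(Z_1,Z')$, where $Z'=(Z_\alpha)_{\alpha\geq2}$, define $LZ=(p,p',q,q')$ by
\[
p=\langle Z_1,X\rangle,\qquad p'_\alpha=\langle Z_1,X_\alpha\rangle,\qquad
q=\sum_{\alpha\geq2}\langle Z_\alpha,X_\alpha\rangle,\qquad q'_\alpha=\langle Z_\alpha,X\rangle .
\]
Bessel's inequality gives
\begin{equation}\label{Bessel}
p^2+|p'|^2\leq|Z_1|^2,\qquad q^2+|q'|^2\leq|Z'|^2 .
\end{equation}
In particular $L^*L\leq I$. Let $r=b/a$. Expanding $\phi(B+\epsilon Z)$ to second order in $\epsilon$, we obtain $D\phi(Z)=2(bp+aq)$, which proves the first claim, and
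\[
\tfrac12D^2\phi(Z,Z)=r|Z_1|^2+r^{-1}|Z'|^2-\big(r^{1/2}p-r^{-1/2}q\big)^2-\big|r^{1/2}p'+r^{-1/2}q'\big|^2 .
\]
Any two vectors $P$, $P'$ satisfy $|r^{1/2}P\pm r^{-1/2}P'|^2\leq(1+r)|P|^2+(1+r^{-1})|P'|^2$. Together with \eqref{Bessel}, this shows that $\frac12D^2\phi(Z,Z)\geq-|LZ|^2$. Hence
\begin{equation}\label{H lower}
\mathcal H\geq(1-\chi)|\nabla B|^2+\chi\,\Xi^2,\qquad \Xi^2:=\sum_k\big\langle(I-L^*L)\nabla_kB,\nabla_kB\big\rangle .
\end{equation}

We bound $\Xi$ from below by pairing $\nabla B$ with the tensor
\[
(Y_k)_{ij}=g_{jk}\nabla_iH+g_{ik}\nabla_jH-\tfrac2ng_{ij}\nabla_kH .
\]
The Codazzi equations and a direct computation give
\[
\langle\nabla B,Y\rangle=\tfrac{2(n-1)}{n}|\nabla H|^2,\qquad |Y|^2\leq2(n+1)|\nabla H|^2 .
\]
For a traceless symmetric matrix $X'$, the number $\langle(Y_k)_\alpha,X'\rangle$ is the $k$-th entry of $2X'\langle\nabla H,\xi_\alpha\rangle$. It follows that $\sum_k|LY_k|^2\leq8|\nabla H|^2$. Splitting $I=(I-L^*L)+L^*L$ and applying Cauchy--Schwarz to each part, we find
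\[
\tfrac{2(n-1)}{n}|\nabla H|\leq\sqrt{2(n+1)}\;\Xi+\sqrt8\,|\nabla B| .
\]
Now square this, using $(P+P')^2\leq\frac54P^2+5P'^2$. For $n\geq100$ the result is
\[
|\nabla\eta|^2\leq\frac{5n(n+1)}{8(n-1)^2}\,\Xi^2+\frac{10n}{(n-1)^2}|\nabla B|^2\leq\frac23\,\Xi^2+\frac{11}{n}|\nabla B|^2 .
\]
So $\Xi^2\geq\frac32|\nabla\eta|^2-\frac{17}{n}|\nabla B|^2$, and the claim follows from \eqref{H lower}.
\end{proof}

We turn to the term which will be added to the pinching quantity. For the rest of this section we write $u=|\nabla\eta|^2$, and we assume that
\begin{equation}\label{apriori}
z>0\quad\text{and}\quad s\leq z\qquad\text{for }t\in[0,t_1].
\end{equation}
It is essential that the constants below do not depend on the dimension. We therefore compute the evolution of $\nabla\eta$ exactly.

\begin{lemma}\label{evol u}
There is a universal constant $C_0$ such that
\[
\Box u\leq-2|\nabla^2\eta|^2+C_0z|\nabla A||\nabla\eta| .
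\]
Moreover, $|\nabla^2\eta|^2\geq\frac14z\omega^2$.
\end{lemma}
\begin{proof}
We sum over repeated indices. For a normal field $V$,
\begin{align*}
\nabla_t\nabla_kV&=\nabla_k\nabla_tV+\langle H,A_{kl}\rangle\nabla_lV+R^\perp(\partial_t,e_k)V,\\
\Delta\nabla_kV&=\nabla_k\Delta V+\Ric_{kl}\nabla_lV+2R^\perp_{lk}\nabla_lV+(\nabla_lR^\perp_{lk})V .
\end{align*}
The Ricci equations in space and in time read
\[
R^\perp_{lk}V=\langle A_{kp},V\rangle A_{lp}-\langle A_{lp},V\rangle A_{kp},\qquad
R^\perp(\partial_t,e_k)V=\langle A_{kp},V\rangle\nabla_pH-\langle\nabla_pH,V\rangle A_{kp}.
\]
Together with the Codazzi equations they give
\[
(\nabla_lR^\perp_{lk})V=R^\perp(\partial_t,e_k)V+\langle\nabla_kA_{lp},V\rangle A_{lp}-\langle A_{lp},V\rangle\nabla_kA_{lp}.
\]
The Gauss equations give $\langle H,A_{kl}\rangle-\Ric_{kl}=\langle A_{kp},A_{lp}\rangle$. Taking $V=\eta$, we arrive at
\[
\Box\nabla_k\eta=\langle\nabla_k\eta,A_{lp}\rangle A_{lp}+\langle A_{kp},A_{lp}\rangle\nabla_l\eta-2R^\perp_{lk}\nabla_l\eta+2\langle A_{lp},\eta\rangle\nabla_kA_{lp}.
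\]
No trace of $A$ or $\nabla A$ appears other than through $\eta$. By Cauchy--Schwarz, the right-hand side has norm at most $6|A|^2|\nabla\eta|+2|A||\eta||\nabla A|$. Since $|A|^2\leq2z$ and $|\nabla\eta|\leq|\nabla A|$, the first claim follows. The second holds because the skew part of $\nabla_k\nabla_l\eta$ is $\frac12R^\perp_{kl}\eta$.
\end{proof}

The next estimate is a scale-invariant form of the gradient estimate of Huisken and Sinestrari \cite{HS}, and we follow their method.

\begin{lemma}\label{grad est}
There is a universal constant $C_1$ such that $u\leq C_1z(z+t^{-1})$ for $t\in(0,t_1]$.
\end{lemma}
\begin{proof}
Let $G=\frac32z-s$, so that $\frac12z\leq G\leq\frac32z$. Lemma~\ref{commutator} gives $\tau\leq\frac32z^2$. By \eqref{evol sz} and \eqref{Kato},
\[
\Box G\geq2|\nabla B|^2-3|\nabla\eta|^2\geq\tfrac15|\nabla A|^2 .
\]
The function $w=u/G$ satisfies
\[
\Box w=\frac{\Box u}{G}-\frac{u\,\Box G}{G^2}+\frac{2\langle\nabla u,\nabla G\rangle}{G^2}-\frac{2u|\nabla G|^2}{G^3}.
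\]
Since $|\nabla u|\leq2\sqrt u\,|\nabla^2\eta|$, the last two terms sum to at most $2|\nabla^2\eta|^2/G$. Lemma~\ref{evol u} therefore gives
\[
\Box w\leq\Big(2C_0-\frac{w}{5G}\Big)|\nabla A|^2 .
\]
Let $\hat G=G+t^{-1}$, so that $\Box\hat G\geq-t^{-2}$. The ratio $w/\hat G$ extends smoothly by zero to $t=0$. Suppose its maximum $K$ over $[0,t_1]$ exceeds $20C_0$. At a maximum point we have $w\geq20C_0G$ and $|\nabla A|^2\geq u=wG$. Hence
\[
0\leq\Box w-\frac{w}{\hat G}\,\Box\hat G\leq-\frac{w^2}{10}+\frac{w}{t^2\hat G}.
\]
It follows that $K\leq10(t\hat G)^{-2}\leq10$. Thus $u\leq\max\{20C_0,10\}\,G\hat G$.
\end{proof}

Now define
\[
\psi=\frac{tz}{1+tz},\qquad J=\frac{t|\nabla\eta|^2}{1+tz}.
\]
Both functions are smooth and vanish at $t=0$, and $0\leq\psi<1$.

\begin{proposition}\label{evol J}
There is a universal constant $C_2$ such that, for $t\in[0,t_1]$,
\[
\Box J\leq-\tfrac14\psi\,\omega^2+C_2|\nabla A||\nabla\eta| .
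\]
In addition, $\Box\psi\geq(1-\psi)^2z-2u/z$ and $|\nabla\psi|\leq2\sqrt{u/z}$.
\end{proposition}
\begin{proof}
Let $v=1+tz$. By \eqref{evol sz} we have $\Box v\geq z-2tu$, and also $|\nabla v|\leq2t\sqrt{zu}$. Since $\psi=1-v^{-1}$, we have $\nabla\psi=v^{-2}\nabla v$ and $\Box\psi\geq v^{-2}\Box v$. The claims about $\psi$ follow, because $tv^{-2}\leq z^{-1}$.

For $J=tu/v$ we compute
\begin{align*}
\Box J&=\frac uv+\frac{t\,\Box u}{v}-\frac{tu\,\Box v}{v^2}+\frac{2t\langle\nabla u,\nabla v\rangle}{v^2}-\frac{2tu|\nabla v|^2}{v^3}\\
&\leq u-\frac{2t}{v}|\nabla^2\eta|^2+C_0|\nabla A||\nabla\eta|+2J^2+\frac{8t}{v}\sqrt z\,J|\nabla^2\eta|\\
&\leq-\frac tv|\nabla^2\eta|^2+u+C_0|\nabla A||\nabla\eta|+18J^2 .
\end{align*}
Lemma~\ref{grad est} says that $J\leq C_1z$, so $J^2\leq C_1\psi u\leq C_1u$. We also have $u\leq|\nabla A||\nabla\eta|$. Finally, $\frac tv|\nabla^2\eta|^2\geq\frac14\psi\,\omega^2$ by Lemma~\ref{evol u}.
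\end{proof}

\section{Proof of the planarity estimate}\label{sec plan}

Fix a universal constant $\mu>0$ such that
\[
\mu\leq10^{-6},\qquad (10+64C_2)\sqrt\mu\leq\tfrac12 .
\]
We prove Theorem~\ref{main} with $\gamma=1-\mu$ and $n_0=\lceil34/\mu\rceil$. By \eqref{hyp} and compactness, there are $\theta\in(0,1)$ and $\varepsilon>0$ such that
\begin{equation}\label{initial}
s+(1-\mu)\Phi+\varepsilon<\theta z\qquad\text{on }M_0.
\end{equation}

\begin{proposition}\label{pinching}
Let $n\geq n_0$, and assume \eqref{initial}. Then for all $t\in[0,T)$,
\[
s+(1-\mu-2\mu\psi)\Phi+128\mu J+\varepsilon<\theta z .
\]
\end{proposition}
\begin{proof}
Put $\chi=1-\mu-2\mu\psi$. Suppose the inequality first fails at some point at a time $t_1>0$. Then \eqref{apriori} holds on $[0,t_1]$. Let $\phi$ be the support function at that point, and set
\[
f=s+\chi\phi+128\mu J+\varepsilon-\theta z .
\]
Since $\phi\leq\Phi$, the function $f$ is nonpositive nearby for $t\leq t_1$, and it vanishes at the point. So $\Box f\geq0$ there. At the point we also have $s+\chi\Phi\leq\theta z-\varepsilon$, so Proposition~\ref{reaction} applies.

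Because $\chi$ is not constant, the right-hand side of \eqref{evol pinch} acquires two further terms. By Propositions~\ref{gradient} and~\ref{evol J}, and since $\Phi\leq s\leq z$, these satisfy
\[
\tfrac12\Phi\,\Box\chi-\langle\nabla\chi,\nabla\phi\rangle\leq-\mu(1-\psi)^2\Phi^2+10\mu|\nabla A||\nabla\eta| .
\]
Combining this with \eqref{evol sz} and Propositions~\ref{reaction}, \ref{gradient} and~\ref{evol J}, we obtain
\[
\tfrac12\Box f\leq(z+x)(s+\chi\Phi-\theta z)+\mathrm I+\mathrm{II},
\]
where
\begin{align*}
\mathrm I&=\mu(1+2\psi)\Phi^2-\mathcal S-\mu(1-\psi)^2\Phi^2-16\mu\psi\,\omega^2,\\
\mathrm{II}&=-\Big(\mu-\frac{17}{n}\Big)|\nabla B|^2-\frac14|\nabla\eta|^2+(10+64C_2)\mu|\nabla A||\nabla\eta| .
\end{align*}

If $\mathcal S\geq10^{-5}\Phi^2$, then $\mathrm I\leq(3\mu-10^{-5})\Phi^2\leq0$. Otherwise $\omega^2\geq\frac14\Phi^2$, and then
\[
\mathrm I\leq\mu\big(1+2\psi-(1-\psi)^2-4\psi\big)\Phi^2=-\mu\psi^2\Phi^2\leq0 .
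\]
Next, $n\geq34/\mu$ implies
\[
\Big(\mu-\frac{17}{n}\Big)|\nabla B|^2+\frac14|\nabla\eta|^2\geq\frac\mu2|\nabla A|^2+\frac18|\nabla\eta|^2\geq\frac{\sqrt\mu}{2}|\nabla A||\nabla\eta| .
\]
So $\mathrm{II}\leq0$ by the choice of $\mu$. We conclude that $\frac12\Box f\leq-\varepsilon(z+x)<0$, which is a contradiction.
\end{proof}

In particular, $Q=z-s$ satisfies
\begin{equation}\label{Q lower}
Q\geq\tfrac9{10}\Phi+(1-\theta)z+\varepsilon
\end{equation}
for all $t\in[0,T)$. This is the only information needed for the remaining step, which follows the scheme of \cite{Naff,Lynch}.

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound for $Q$ follows from \eqref{Q lower}. Let $\sigma=(1-\theta)/8$ and $P=y/Q^{1-\sigma}$. We have
\[
\Box P=\frac{1}{Q^{1-\sigma}}\Big(\Box y-(1-\sigma)\frac yQ\,\Box Q\Big)-\sigma(1-\sigma)P\frac{|\nabla Q|^2}{Q^2}+2(1-\sigma)\Big\langle\frac{\nabla Q}{Q},\nabla P\Big\rangle .
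\]
By the maximum principle, it suffices to show that $\Box y\leq(1-\sigma)\frac yQ\Box Q$.

Let $\mathcal G=|\nabla A|^2-\frac2n|\nabla H|^2$. By \eqref{evol sz}, Lemma~\ref{commutator} and \eqref{Q lower},
\[
\tfrac12\Box Q=z^2-\tau+\mathcal G\geq(2s+Q)Q-\tfrac12\Phi^2+\mathcal G\geq\big(2s+\tfrac13Q\big)Q+\mathcal G .
\]
Let $S=\langle\nabla A,\nu\rangle$, whose trace is $\ell=\nabla|H|$, and let $E_k=\langle A^-,\nabla_k\nu\rangle$. Naff's evolution equation for $|A^-|^2$, rearranged as in the proofs of \cite[Propositions~5.1 and~5.2]{Lynch}, gives
\[
\tfrac12\Box y\leq2sy+|E|^2-|W|^2+2\langle S,E\rangle-\frac{2}{|H|}\sum_k\ell_k\langle\circo{h},E_k\rangle .
\]
This inequality needs no pinching assumption beyond $H\neq0$.

The reaction terms in $\frac12\big(\Box y-(1-\sigma)\frac yQ\Box Q\big)$ are thus at most
\[
y\Big(2\sigma s-\frac{1-\sigma}{3}Q\Big)\leq yz\Big(2\sigma-\frac{1-\theta}{4}\Big)=0 .
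\]

For the gradient terms we decompose $S$ as in \eqref{split}. The same decomposition of the other normal components of $\nabla A$ shows that they contribute nonnegatively to $\mathcal G$. Hence
\[
\mathcal G\geq|S_0|^2+\frac{n-4}{n+2}\cdot\frac{|\ell|^2}{n}.
\]
Each $E_k$ is traceless. Both $E$ and the vector with entries $\sum_k(E_k)_{kj}$ have norm at most $\sqrt y\,|\nabla\nu|$. With $\alpha=\sqrt{x/z}\in[0,1]$, the two cross terms in $\frac12\Box y$ are therefore bounded by
\[
2\sqrt y\,|\nabla\nu|\bigg(|S_0|+\Big(\frac{2\sqrt n}{n+2}+\alpha\Big)\frac{|\ell|}{\sqrt n}\bigg)\leq2\sqrt{yK\mathcal G}\,|\nabla\nu|
\leq(1-\sigma)\frac yQ\mathcal G+\frac{KQ}{1-\sigma}|\nabla\nu|^2,
\]
where
\[
K=1+\frac{n+2}{n-4}\Big(\alpha+\frac{2\sqrt n}{n+2}\Big)^2 .
\]
Since $n\geq100$,
\[
1\leq K\leq\tfrac{17}{16}\big(1+(\alpha+\tfrac15)^2\big)\leq\tfrac{17}{16}\cdot\tfrac{31}{25}(1+\alpha^2)\leq\tfrac43(1+\alpha^2).
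\]
We also have $|E|^2\leq y|\nabla\nu|^2$, $y+Q=(1-\alpha^2)z$ and $\sigma\leq\frac18$. So the gradient terms in $\frac12\big(\Box y-(1-\sigma)\frac yQ\Box Q\big)$ total at most
\[
\frac{K(y+Q)}{1-\sigma}|\nabla\nu|^2-|W|^2\leq\frac{32}{21}z|\nabla\nu|^2-|W|^2 .
\]
This is nonpositive by \eqref{Lynch Kato}, because $\frac{2}{n+2}(\sqrt{n-1}-1)^2>1.57>\frac{32}{21}$ for $n\geq100$.
\end{proof}

Corollary~\ref{scalar} follows at once, since its hypothesis is equivalent to $(1+\gamma)s<z$.

\section{Convexity and the flow in spheres}\label{sec app}

\begin{proof}[Proof of Theorem~\ref{convex}]
We may assume that $T$ is the maximal time, which is finite. In this proof constants may depend on $M_0$. By \eqref{Q lower} we have $z\geq\varepsilon$ and $|A|^2\leq2z$.

We first bound derivatives. The functions $u_j=|\nabla^jA|^2$ satisfy the standard inequalities \cite{AB}
\[
\Box u_1\leq-2u_2+Czu_1,\qquad \Box u_2\leq-2u_3+Czu_2+Cu_1\sqrt{zu_2}.
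\]
The proof of Lemma~\ref{grad est} applies with $u_1$ in place of $u$, and gives $u_1\leq Cz^2$ for $t\geq T/2$. For these times $|\nabla z|\leq Cz^{3/2}$ and $|\Box z|\leq Cz^2$. By Young's inequality,
\[
\Box\frac{u_1}{z^2}\leq-\frac{u_2}{z^2}+Cz,\qquad \Box\frac{u_2}{z^3}\leq C\frac{u_2}{z^2}+Cz .
\]
For large $\Lambda$ the function $F=u_2/z^3+\Lambda u_1/z^2$ then satisfies $\Box F\leq z(C-F)$, so it is bounded. Consequently $|\nabla z^{-1/2}|+|\partial_tz^{-1}|\leq C$.

It follows that each point of large curvature has a backward parabolic neighbourhood, of size comparable to $z^{-1/2}$, on which $z$ varies by a bounded factor. It also follows that a connected smooth blow-up limit is either flat or has $|H|>0$ everywhere. In the second case $A^-=0$ on the limit by Theorem~\ref{main}. Then $\nabla\nu=0$ by \eqref{Lynch Kato}, and the equation for $\eta$ gives $\nabla_t\nu=0$. So the span of $\nu$ and the tangent space is constant, and the limit is a hypersurface flow in an affine $(n+1)$-plane.

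The rest is an argument of White \cite{White}. Suppose that the lower limit of $\lambda_1/|H|$ as $|H|\to\infty$ is $-\kappa<0$. Rescale about a sequence of points realising it. By interior estimates, a subsequence converges smoothly on a backward parabolic neighbourhood to a hypersurface flow with $|H|>0$. On this flow the tensor $h+\kappa|H|g$ is nonnegative, has a null vector at the final centre point, and satisfies
\[
\Box(h+\kappa|H|g)=|h|^2(h+\kappa|H|g).
\]
By Hamilton's strong maximum principle \cite{Hamilton}, at some earlier time its kernel is a nonzero parallel distribution. The sectional curvature of a plane spanned by a vector in the kernel and a vector orthogonal to the kernel must then vanish. But the kernel is the eigenspace of $\lambda_1<0$, and the largest eigenvalue $\lambda_n$ of $h$ is positive. The Gauss equations thus give such a plane with curvature $\lambda_1\lambda_n<0$. This contradiction proves the estimate for $\lambda_1$, and hence the convexity of blow-up limits.
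\end{proof}

\begin{proof}[Proof of Corollary~\ref{sphere}]
The submanifolds $e^{-nt}M_t$ move by mean curvature in $\mathbb R^{n+m+1}$ with respect to the time variable $(1-e^{-2nt})/2n$. Regarded as a submanifold of Euclidean space, $M_t$ has the same traceless second fundamental form as in the sphere, and its mean curvature vector is $H-nF$, where $F$ is the position vector. So the hypothesis of the corollary is precisely \eqref{hyp}. The left-hand side of the claimed inequality is the Euclidean quantity $|A^-|^2$ of $M_t$. The claim follows from Theorem~\ref{main} by scaling.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B.~Andrews and C.~Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{BN} C.~Baker and H.~T.~Nguyen, \emph{Codimension two surfaces pinched by normal curvature evolving by mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1599--1610.

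\bibitem{Cheng} L.~Cheng, \emph{Local convexity and planarity estimates for mean curvature flow}, arXiv:2610.21903.

\bibitem{Chow} T.-K.~A.~Chow, \emph{Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow}, arXiv:2610.25610.

\bibitem{GJL} J.~Ge, K.~Jia and F.~Li, \emph{The sharp first gap for minimal submanifolds in spheres}, arXiv:2611.08126.

\bibitem{Hamilton} R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{Huisken} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{HS} G.~Huisken and C.~Sinestrari, \emph{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009), 137--221.

\bibitem{LangfordNguyen} M.~Langford and H.~T.~Nguyen, \emph{Quadratically pinched hypersurfaces of the sphere via mean curvature flow with surgery}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

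\bibitem{LNZ} T.-K.~Lee, K.~Naff and J.~Zhu, \emph{Planarity and convexity for pinched ancient solutions of mean curvature flow}, arXiv:2504.17922.

\bibitem{LiLi} A.-M.~Li and J.~Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. \textbf{58} (1992), 582--594.

\bibitem{Lu} Z.~Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261} (2011), 1284--1308.

\bibitem{Lynch} S.~Lynch, \emph{The planarity estimate in dimensions five and six}, arXiv:2609.39330.

\bibitem{LNconvex} S.~Lynch and H.~T.~Nguyen, \emph{Convexity estimates for high codimension mean curvature flow}, arXiv:2006.05227.

\bibitem{LNsurgery} S.~Lynch and H.~T.~Nguyen, \emph{High codimension mean curvature flow with surgery}, arXiv:2004.07163.

\bibitem{Naff} K.~Naff, \emph{A planarity estimate for pinched solutions of mean curvature flow}, Duke Math. J. \textbf{171} (2022), 443--482.

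\bibitem{NV} H.~T.~Nguyen and A.~A.~Vogiatzi, \emph{Quadratic convexity for closed and free boundary high codimension mean curvature flow}, arXiv:2611.24246.

\bibitem{PT} C.-K.~Peng and C.-L.~Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, Seminar on minimal submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{Ruatta} F.~Ruatta, \emph{Planarity estimates and classification of ancient flows at the Andrews--Baker threshold}, arXiv:2610.39877.

\bibitem{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{White} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003), 123--138.

\end{thebibliography}

\end{document}
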